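# Short SONC decompositions and the classification of exact supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that every sum of nonnegative circuit polynomials (SONC) has a SONC decomposition on its own support. We sharpen both the conclusion and the hypothesis of this theorem. First, for every signed support we determine the worst-case number of circuit polynomials needed. That number suffices without cancellation, and it cannot be lowered by allowing cancellation or extra monomials. Second, we give a combinatorial characterization of all signed supports on which the hypothesis "SONC" can be weakened to "nonnegative". This answers a question stated as open by Feliu, Ferrer and Telek. Recognizing these supports is coNP-complete.

## 1. Introduction

### 1.1 Setting

An exponent is *even* if it lies in $(2\mathbb N)^n$. A *monomial square* is a term $cx^\alpha$ with $c\ge0$ and $\alpha$ even. A nonnegative circuit polynomial is *proper* if it is not a sum of monomial squares. By [IdW, Theorem 3.8], the proper ones are exactly the polynomials

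$$g=\sum_i a_ix^{\gamma_i}-bx^\gamma,\qquad 0<|b|\le\Theta:=\prod_i(a_i/\lambda_i)^{\lambda_i}.\tag{1}$$

Here the *outer exponents* $\gamma_i$ are at least two affinely independent even points, $a_i>0$, and $\gamma=\sum\lambda_i\gamma_i$ with $\lambda_i>0$ and $\sum\lambda_i=1$. If $\gamma$ is even, then $b>0$. A polynomial is *SONC* if it is a sum of monomial squares and proper circuit polynomials.

A *pattern* $(A,B,s)$ consists of a finite set $A$ of even exponents, a nonempty set $B\subseteq\mathbb N^n\cap P$ with $P=\operatorname{conv}A$, and signs $s_\beta=\pm1$ for $\beta\in B$, where $s_\beta=1$ for even $\beta$. The polynomials with this pattern are

$$f=\sum_{\alpha\in A}c_\alpha x^\alpha-\sum_{\beta\in B}s_\beta d_\beta x^\beta,\qquad c_\alpha,d_\beta>0.\tag{2}$$

If $A\cap B=\emptyset$, the pattern is the *signed support* of $f$. Every nonnegative polynomial that is not a sum of monomial squares has such a signed support. We allow $A\cap B\neq\emptyset$ in order to treat coefficients of unrestricted sign. Put $m=\dim P$.

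A decomposition of $f$ is *cancellation-free* if every summand has the form (2), for the signed support of $f$, with nonnegative coefficients in place of $c,d$. A pattern is *exact* if every nonnegative polynomial (2) is SONC.

In the *signomial setting* the exponents are real, $x$ ranges over $\mathbb R_{>0}^n$, and every exponent counts as even.

### 1.2 Previous results

**Decompositions.** The main theorem of [W1] says that a SONC polynomial has a decomposition on its own support. The cancellation-free form is due to Wang [W2, Theorem 5.5] and to Murray, Chandrasekaran and Wierman [MCW]. Papp [P] proved support preservation by duality. The best general bound I know on the number of circuit polynomials is Carathéodory's bound $|\operatorname{supp}f|$; see [W2, Remark 5.7] and [P]. Forsgård and de Wolff [FdW] described the boundary of the SONC cone by regular subdivisions.

**Exactness.** Following Reznick's work on agiforms [R], sufficient conditions were given in [IdW], [W2], [MCW] and [KNT]. A dual reformulation appears in [MCW]. The strongest combinatorial results I know are both in the signomial setting:

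* Forsgård and de Wolff [FdW] characterize exact unsigned supports, assuming that all simplicial circuits are full-dimensional.
* Feliu, Ferrer and Telek [FFT] prove exactness when $B$ lies in the interior of $P$ and $(A,B)$ is *nonseparable*. This means that every regular subdivision of $A$ has a cell whose convex hull contains $B$. They state the characterization of exact signed supports as an open question.

### 1.3 New results

Let $h\in\mathbb R^A$. A nonempty set $\sigma\subseteq A$ is a *cell of $h$* if some affine function $\ell$ satisfies $\ell\le h$ on $A$, with equality exactly on $\sigma$. These are the cells, of all dimensions, of the regular subdivision induced by $h$. The *carrier* $\sigma_h(p)$ of $p\in P$ is the smallest cell whose convex hull contains $p$.

A *circuit at $\beta\in B$* is a pair $C=(\lambda,\beta)$, where $\lambda$ is a probability vector on $A$ with affinely independent support and barycentre $\beta$. Put

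$$w_C=(\lambda,-e_\beta)\in\mathbb R^A\oplus\mathbb R^B,\qquad r=\dim\operatorname{span}\{w_C: C\text{ a circuit}\}.$$

**Theorem 1 (optimal length).** Let $(A,B,s)$ be a signed support, and let $N=|A|+|B|$.

1. Every SONC polynomial with this signed support is a cancellation-free sum of monomial squares and at most $r$ proper circuit polynomials. Their vectors $w_C$ can be taken linearly independent, with the outer exponents of each circuit lying in a cell of one common $h$.
2. There is a nonempty open set of coefficients $(c,d)$ for which $f$ is SONC and every SONC decomposition of $f$ contains at least $r$ proper circuit polynomials. This holds even if cancellation and arbitrary extra monomials are allowed.
3. We have $r\le N-m-1$, with equality if $B$ meets the relative interior of $P$.

For a nonempty $B'\subseteq B$, consider the graph on $B'$ in which two points are adjacent when their carriers intersect. Call $B'$ *$h$-linked* if this graph is connected. Write $\sigma_h(B')=\bigcup_{\beta\in B'}\sigma_h(\beta)$.

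**Theorem 2 (classification).** A pattern is exact if and only if both of the following hold.

* **(E1)** For every $h\in\mathbb R^A$ and every $h$-linked $B'\subseteq B$, the set $\sigma_h(B')$ is a cell of $h$.
* **(E2)** For every $0$-linked $B'\subseteq B$, some $\varepsilon\in\{\pm1\}^n$ satisfies $\varepsilon^\beta=s_\beta$ for all $\beta\in B'$.

In the signomial setting, a pattern is exact if and only if (E1) holds.

Thus the support theorem of [W1] holds with "nonnegative" in place of "SONC" precisely under (E1) and (E2). It then holds in the stronger form of Theorem 1.

The signomial statement answers the question in [FFT]. Moreover, every signomial supported in a finite set $E$ has the form (2) with $A=B=E$. So the theorem also classifies exact unsigned supports, without the genericity assumption of [FdW].

**Theorem 3 (explicit forms and complexity).** Let $\bar\beta$ be the barycentre of $B$.

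1. The pair $(A,B)$ is nonseparable if and only if every simplex with vertices in $A$ that contains $\bar\beta$ contains $B$. Nonseparability implies (E1).
2. If $B\subseteq\operatorname{relint}P$, then (E1) is equivalent to nonseparability.
3. Condition (E1) holds for $(A,B)$ if and only if it holds for all $(A,B')$ with $B'\subseteq B$ and $|B'|\le m+1$. The number $m+1$ is best possible for every $m\ge1$.
4. Deciding exactness of a polynomial signed support, given in binary with $n$ part of the input, is coNP-complete. This remains true when $B$ consists of two even points of $\operatorname{relint}P$.

Part 1 removes the interior hypothesis from the theorem of [FFT], and part 2 proves its converse. Section 5 gives an example where the converse fails because $B$ meets the boundary.

## 2. Preliminaries

For $p\in P$ define

$$\Delta(p)=\Big\{\mu\in\mathbb R^A_{\ge0}:\ \sum\mu_\alpha=1,\ \sum\mu_\alpha\alpha=p\Big\},\qquad \hat h(p)=\min_{\mu\in\Delta(p)}\langle\mu,h\rangle .$$

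Call the minimizers *$h$-tight*. The value $\hat h(p)$ is convex in $p$ and concave in $h$, and $\hat h\le h$ on $A$. We use four standard facts.

**(F1)** If $\sigma$ is a cell with affine function $\ell$ and $p\in\operatorname{conv}\sigma$, then $\hat h(p)=\ell(p)$, and every tight $\mu\in\Delta(p)$ is supported in $\sigma$. This follows from $\langle\mu,h\rangle-\ell(p)=\sum\mu_\alpha(h(\alpha)-\ell(\alpha))$.

**(F2)** The carrier $\sigma_h(p)$ exists. It is the union of the supports of the tight vectors in $\Delta(p)$, and it is the support of one of them. Indeed, strict complementarity in linear programming gives a tight $\mu$ whose support is a cell, and (F1) gives the rest.

**(F3)** The circuits at $\beta$ correspond to the vertices of $\Delta(\beta)$. Hence $\sigma_h(\beta)$ is the union of the supports of the tight circuits at $\beta$. In particular,
$$\sigma_h(\beta)\subseteq\sigma_0(\beta)=A\cap F_\beta,$$
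where $F_\beta$ is the smallest face of $P$ containing $\beta$.

**(F4)** In a SONC decomposition of a polynomial supported in $P$, every summand is supported in $P$. Indeed, a vertex of the convex hull of all the summands' supports occurs only with positive coefficients, so it survives in the sum.

For $y\in\mathbb R_{\ge0}^A$ write $y^\lambda=\prod y_\alpha^{\lambda_\alpha}$, with $0^0=1$. For $f$ as in (2), put

$$G_\beta(y)=\min_{(\lambda,\beta)\text{ a circuit}}y^\lambda,\qquad \Phi(y)=\sum_{\alpha\in A}c_\alpha y_\alpha-\sum_{\beta\in B}d_\beta G_\beta(y).$$

The function $\Phi$ is continuous, convex and homogeneous of degree one. Also $G_\beta(e^h)=e^{\hat h(\beta)}$.

Finally, put $\eta_\gamma=s_\gamma$ for $\gamma\in B$, and $\eta_\gamma=1$ for all other exponents. Thus $\eta_\gamma=1$ whenever $\gamma$ is even.

## 3. Decompositions of optimal length

The following criterion is a form of the known description of the dual SONC cone [DNT, KNT, P]. The first half of its proof uses Papp's idea of extending a dual vector to all exponents in $P$. The second half constructs the decomposition required by Theorem 1.

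**Proposition 4.** A polynomial (2) is SONC if and only if $\Phi\ge0$ on $\mathbb R^A_{\ge0}$.

*Proof.* Suppose $f$ is SONC, and let $h\in\mathbb R^A$. On polynomials supported in $P$, define a linear functional by $Y(x^\gamma)=\eta_\gamma e^{\hat h(\gamma)}$. It is nonnegative on monomial squares. For $g$ as in (1), the weighted AM–GM inequality and convexity of $\hat h$ give

$$Y(g)\ge\Theta\, e^{\sum\lambda_i\hat h(\gamma_i)}-|b|\,e^{\hat h(\gamma)}\ge0.$$

By (F4) and $\hat h\le h$, we get $0\le Y(f)\le\Phi(e^h)$. Continuity gives $\Phi\ge0$.

Conversely, suppose $\Phi\ge0$, and fix $\delta>0$. The convex function $\Phi(y)+\delta\sum y_\alpha$ is coercive on $\{y: y_\alpha\ge1\text{ for all }\alpha\}$. It therefore attains its minimum there, at some $y=e^h$. By the optimality condition, it has a subgradient at $y$ whose entries are all nonnegative.

Near $y$, the function $-G_\beta$ is the maximum of the finitely many smooth convex functions $-y^\lambda$. Its subdifferential at $y$ is the convex hull of the gradients of the active ones. These correspond to the $h$-tight circuits, and for them

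$$\partial y^\lambda/\partial y_\alpha=\lambda_\alpha e^{\hat h(\beta)-h(\alpha)}.$$

Consequently there are numbers $t_C\ge0$, indexed by the $h$-tight circuits $C=(\lambda^C,\beta)$, such that

$$\sum_Ct_C\lambda^C_\alpha\le(c_\alpha+\delta)e^{h(\alpha)}\quad(\alpha\in A),\qquad \sum_{C\text{ at }\beta}t_C=d_\beta e^{\hat h(\beta)}\quad(\beta\in B).$$

These conditions depend only on the vector $\sum t_Cw_C$. By Carathéodory's theorem for cones, we may assume that $t$ is supported on a set $\mathcal I$ of tight circuits whose vectors $w_C$ are linearly independent.

For $C\in\mathcal I$ at $\beta$, put $a^C_\alpha=t_C\lambda^C_\alpha e^{-h(\alpha)}$ and $b^C=t_Ce^{-\hat h(\beta)}$. These numbers are nonnegative, $a^C$ vanishes off $\operatorname{supp}\lambda^C$, and

$$b^C=\prod_{\lambda_\alpha^C>0}(a^C_\alpha/\lambda^C_\alpha)^{\lambda^C_\alpha},\qquad \sum_Ca^C_\alpha\le c_\alpha+\delta,\qquad \sum_{C\text{ at }\beta}b^C=d_\beta.\tag{3}$$

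The first equality uses tightness.

Now let $\delta\to0$. There are finitely many possible sets $\mathcal I$, and (3) bounds all the numbers $a^C_\alpha,b^C$. Along a subsequence, $\mathcal I$ is constant and these numbers converge. The limits satisfy (3) with $\delta=0$.

For the limiting values, each polynomial
$$g_C=\sum_\alpha a^C_\alpha x^\alpha-s_\beta b^Cx^\beta$$
is a proper circuit polynomial or a sum of monomial squares. The remainder $f-\sum_{C\in\mathcal I}g_C$ is a sum of monomial squares supported in $A$. ∎

### Proof of Theorem 1

**Part 1.** The decomposition just constructed is cancellation-free. The vectors $w_C$ for $C\in\mathcal I$ are independent, so $|\mathcal I|\le r$. Take the height function $h$ belonging to any one $\delta$ in the subsequence. Every circuit in $\mathcal I$ is $h$-tight, so its outer exponents lie in a cell of $h$ by (F3).

**Part 2.** Let $Z=\bigcup_{\beta\in B}F_\beta$. For positive numbers $t_C$, indexed by all circuits $C=(\lambda,\beta)$, put

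$$p_t=\sum_Ct_C\Big(\sum_\alpha\lambda_\alpha x^\alpha-s_\beta x^\beta\Big),\qquad f_t=p_t+\sum_{\alpha\in A\setminus Z}x^\alpha.$$

Then $f_t$ is SONC, and by (F3) it has signed support $(A,B,s)$. The polynomials $p_t$ fill a nonempty open subset of an $r$-dimensional vector space.

Define a linear functional by $Y_0(x^\gamma)=\eta_\gamma$ for $\gamma\in Z$, and $Y_0(x^\gamma)=0$ otherwise. Then $Y_0(f_t)=0$. Let $g$ be as in (1), supported in $P$. There are two cases.

* If $\gamma\notin Z$, then $Y_0(g)=\sum_{\gamma_i\in Z}a_i\ge0$. Equality forces the support of $g$ to miss $Z$.
* If $\gamma\in Z$, then all $\gamma_i$ lie in $Z$, because $Z$ is a union of faces. So $Y_0(g)=\sum a_i-\eta_\gamma b\ge\sum a_i-\Theta\ge0$. By the equality case of AM–GM, $Y_0(g)=0$ forces $g$ to be a multiple of
$$\sum_i\lambda_ix^{\gamma_i}-\eta_\gamma x^\gamma.\tag{4}$$

Also, $Y_0$ is nonnegative on monomial squares, and positive on nonzero ones with exponent in $Z$.

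It follows that $Y_0$ vanishes on every summand of every SONC decomposition of $f_t$. Suppose a decomposition has $k$ proper circuit polynomials. Keeping only the terms with exponent in $Z$ shows that $p_t$ lies in the span of at most $k$ polynomials (4).

There are finitely many polynomials (4), since $P$ has finitely many lattice points. Finitely many subspaces of dimension less than $r$ cannot contain all the $p_t$. Hence some $f_t$ needs at least $r$ proper circuit polynomials.

To obtain an open set, let $W$ be the set of polynomials supported in $P$ that have a decomposition with fewer than $r$ proper circuit polynomials. We claim that $W$ is closed. Each summand lies pointwise between $0$ and the sum, so along a convergent sequence in $W$ the summands stay bounded. Pass to a subsequence on which their supports are fixed and their coefficients converge. A limit of polynomials (1) with fixed support is of the form (1) or is a sum of monomial squares. This proves the claim.

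For small $\delta>0$, the polynomial $f_t+\delta\sum_{\alpha\in A}x^\alpha$ therefore lies outside $W$. Its function $\Phi$ is strictly positive on the standard simplex. Both properties persist under small changes of $(c,d)$, and the second implies SONC by Proposition 4.

**Part 3.** Each $w_C$ is an affine dependence of $A\cup B$, and these dependences form a space of dimension $N-m-1$.

If $\beta_0\in B\cap\operatorname{relint}P$, then $\Delta(\beta_0)$ contains a strictly positive vector. The differences of its vertices therefore span all affine dependences of $A$, a space of dimension $|A|-m-1$. One circuit at each $\beta\in B$ contributes $|B|$ further dimensions. ∎

## 4. Proof of Theorem 2

We work with the following condition.

* **(E1′)** For every $h$ and every $h$-linked $B'$, the set $\sigma_h(B')$ is *contained in* a cell of $h$.

**Lemma 5.** Conditions (E1) and (E1′) are equivalent.

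*Proof.* Clearly (E1) implies (E1′). Assume (E1′), let $B'$ be $h$-linked, and put $U=\sigma_h(B')$. Obtain $h'$ by lowering $h$ by a small $t>0$ on $A\setminus U$.

For $\beta\in B'$, the tight circuits at $\beta$ are supported in $U$, so their values $\langle\lambda,h\rangle$ do not change. The other circuits at $\beta$ keep strictly larger values. Hence the carriers of the points of $B'$ do not change.

By (E1′), there is an affine $\ell\le h'$ with $\ell=h'=h$ on $U$. Off $U$ we have $\ell<h$. So $U$ is a cell of $h$. ∎

### 4.1 Sufficiency

Assume (E1′) and (E2), and let $f$ be a polynomial (2) that is not SONC. We find a point where $f$ is negative.

By Proposition 4, the minimum of $\Phi$ on the standard simplex $\{y\ge0:\sum y_\alpha=1\}$ is negative. The minimizers form a compact convex set. Let $y$ be an extreme point of this set, and put

$$U=\operatorname{supp}y,\qquad B'=\{\beta\in B:\sigma_0(\beta)\subseteq U\}.$$

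By (F3), $G_\beta(y)>0$ exactly when $\beta\in B'$. Since $\Phi(y)<0$, the set $B'$ is nonempty.

For $M>0$, let $h_M$ equal $\log y$ on $U$ and $-M$ on $A\setminus U$. For $\beta\in B'$, the tight circuits and the carrier do not depend on $M$.

**Claim.** The set $B'$ is $h_M$-linked, and $\sigma_{h_M}(B')=U$.

Partition $U$ into blocks as follows. Each maximal $h_M$-linked subset of $B'$ gives one block, the union of its carriers. Each remaining point of $U$ is a block by itself. The claim says that there is only one block.

Suppose $U_1$ and $U_2$ are distinct blocks, and put $\omega_i=\sum_{\alpha\in U_i}y_\alpha$. Define $y(t)$ by multiplying the coordinates of $y$ in $U_1$ by $1+t/\omega_1$, and those in $U_2$ by $1-t/\omega_2$. For small $|t|$, the vector $y(t)$ lies in the standard simplex and has support $U$.

Fix $\beta\in B'$. All tight circuits at $\beta$ are supported in the same block. Since $\sum\lambda_\alpha=1$, their values $y^\lambda$ are all multiplied by the same affine function of $t$. The other circuits keep larger values for small $|t|$. So $G_\beta(y(t))$ is affine in $t$ near $0$. For $\beta\notin B'$ it is identically zero.

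Thus $\Phi(y(t))$ is affine near $t=0$ and is minimal at $0$, so it is constant there. This contradicts the extremality of $y$ and proves the claim.

By the claim and (E1′), there are affine functions $\ell_M$ with $\ell_M=\log y$ on $U$ and $\ell_M\le-M$ on $A\setminus U$. Hence $e^{\ell_M(\alpha)}\to y_\alpha$ for every $\alpha\in A$ as $M\to\infty$. For every circuit $(\lambda,\beta)$,

$$e^{\ell_M(\beta)}=\prod_\alpha\big(e^{\ell_M(\alpha)}\big)^{\lambda_\alpha}\longrightarrow y^\lambda.$$

In particular, $e^{\ell_M(\beta)}\to G_\beta(y)$ for every $\beta\in B$.

By (F3), $B'$ is also $0$-linked, so (E2) supplies a sign vector $\varepsilon$ for it. Write $\ell_M(\gamma)=\ell_M(0)+\langle\xi_M,\gamma\rangle$, and let $x_M$ have coordinates $\varepsilon_je^{\xi_{M,j}}$. Then

$$e^{\ell_M(0)}f(x_M)=\sum_\alpha c_\alpha e^{\ell_M(\alpha)}-\sum_\beta s_\beta\varepsilon^\beta d_\beta e^{\ell_M(\beta)}\longrightarrow\Phi(y)<0.$$

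Here we used that $s_\beta\varepsilon^\beta=1$ on $B'$ and that $G_\beta(y)=0$ off $B'$. So $f$ takes a negative value, and the pattern is exact.

### 4.2 Necessity

Suppose (E1′) or (E2) fails. Then there are $h$ and an $h$-linked set $B'$, with $U=\sigma_h(B')$, for which one of the following holds:

* **(a)** $U$ is contained in no cell of $h$;
* **(b)** no $\varepsilon\in\{\pm1\}^n$ satisfies $\varepsilon^\beta=s_\beta$ for all $\beta\in B'$.

We construct a nonnegative polynomial (2) with $\Phi(e^h)<0$.

**Step 1: a compact set of evaluations.** For each $\beta\in B$, use (F2) to choose a tight $\mu^\beta\in\Delta(\beta)$ with support $\sigma_h(\beta)$. For $x\in(\mathbb R\setminus\{0\})^n$, put

$$T(x)=\sum_{\alpha\in A}e^{-h(\alpha)}x^\alpha,\qquad u_\alpha(x)=\frac{e^{-h(\alpha)}x^\alpha}{T(x)},\qquad v_\beta(x)=\frac{s_\beta e^{-\hat h(\beta)}x^\beta}{T(x)}.$$

Let $X\subseteq\mathbb R^A\oplus\mathbb R^B$ be the closure of the set of points $(u(x),v(x))$. On $X$ we have

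$$u\ge0,\qquad\sum u_\alpha=1,\qquad|v_\beta|=u^{\mu^\beta}.$$

In particular, $X$ is compact. By AM–GM, each summand of the linear form

$$g(u,v)=\sum_{\beta\in B'}\big(\langle\mu^\beta,u\rangle-v_\beta\big)$$

is nonnegative on $X$.

At a zero of $g$ in $X$, the equality case of AM–GM gives $u_\alpha=v_\beta$ for all $\beta\in B'$ and $\alpha\in\sigma_h(\beta)$. Since $B'$ is linked, each such zero has a common value $\tau\ge0$ with $u=\tau$ on $U$ and $v=\tau$ on $B'$.

**Step 2: an inequality at the zeros.** We show that there are a probability vector $\nu$ on $A$ and a number $\kappa>0$ such that

$$\langle\nu,u\rangle\ge e^\kappa\tau\quad\text{at every zero of }g\text{ in }X.\tag{5}$$

In case (a), let $\mu$ be the uniform probability vector on $U$, and let $p$ be its barycentre. The vector $\mu$ is not tight, since otherwise $U\subseteq\sigma_h(p)$ by (F2). Choose a tight $\nu\in\Delta(p)$, and put $\kappa=\langle\mu-\nu,h\rangle>0$.

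Because $\mu$ and $\nu$ have the same barycentre, $u^\nu=e^\kappa u^\mu$ holds for every $u(x)$, and hence on $X$. At a zero of $g$ we have $u^\mu=\tau$. So $\langle\nu,u\rangle\ge u^\nu=e^\kappa\tau$.

In case (b), every zero has $\tau=0$. Otherwise some $x$ would have $v_\beta(x)>0$ for all $\beta\in B'$, and the sign vector of $x$ would contradict (b). So any $\nu$ and $\kappa$ satisfy (5).

**Step 3: perturbation.** Fix $\alpha_0\in U$ and $\delta=(e^\kappa-1)/(2|A|)$. Put

$$q(u)=\langle\nu,u\rangle-e^\kappa u_{\alpha_0}+\delta\sum_{\alpha\in A}u_\alpha.$$

By (5), $q\ge\delta$ at every zero of $g$ in $X$. So $g$ has a positive lower bound on the compact set $X\cap\{q\le0\}$. It follows that $Mg+q>0$ on $X$ for all large $M$.

Take $M$ large enough that the coefficient of $u_{\alpha_0}$ in $Mg+q$ is also positive. For small $\rho>0$, the linear form

$$L=Mg+q-\rho\sum_{\beta\in B}v_\beta$$

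is still positive on $X$. All its $u$-coefficients are positive, and all its $v$-coefficients are negative.

Therefore $f(x)=T(x)L(u(x),v(x))$ is a polynomial of the form (2). It is positive on $(\mathbb R\setminus\{0\})^n$, and hence nonnegative on $\mathbb R^n$.

On the other hand, $\Phi(e^h)$ is the value of $L$ at the all-ones vector. Since $g$ vanishes there,

$$\Phi(e^h)=1-e^\kappa+\delta|A|-\rho|B|<0.$$

By Proposition 4, $f$ is not SONC. So the pattern is not exact.

### 4.3 Signomials

Facts (F1)–(F4), Proposition 4 and the arguments of this section use integrality of the exponents only to handle signs. They apply to signomials with $x\in\mathbb R^n_{>0}$ and $\varepsilon=(1,\dots,1)$, and case (b) does not occur. This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

Put

$$D(h)=\frac1{|B|}\sum_{\beta\in B}\hat h(\beta)-\hat h(\bar\beta)\ge0.$$

If $B$ lies in the convex hull of a cell of $h$, then $D(h)=0$ by (F1). Conversely, suppose $D(h)=0$, and choose a tight vector at each $\beta\in B$. Their average is tight at $\bar\beta$, so $B\subseteq\operatorname{conv}\sigma_h(\bar\beta)$ by (F2). Thus nonseparability is equivalent to $D\equiv0$.

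**Part 1.** Assume the simplex condition. For any $h$, the cell $\sigma_h(\bar\beta)$ contains the vertices of a simplex containing $\bar\beta$. That simplex contains $B$, so $(A,B)$ is nonseparable.

Conversely, assume $D\equiv0$, and let $S\subseteq A$ span a simplex containing $\bar\beta$. Take $h=0$ on $S$ and $h=1$ elsewhere. Then $\hat h\ge0$, and its zero set is $\operatorname{conv}S$. From $\hat h(\bar\beta)=0$ and $D(h)=0$ we get $B\subseteq\operatorname{conv}S$.

Finally, a cell whose convex hull contains $B$ contains the carriers of all points of $B$. So nonseparability implies (E1′), and hence (E1).

**Part 2.** Assume (E1) and $B\subseteq\operatorname{relint}P$, so that $\sigma_0(\beta)=A$ for all $\beta\in B$. Suppose $D\not\equiv0$. Among all $h$ with $D(h)>0$, choose one with the largest number of tight circuits.

The set $B$ is not $h$-linked, since otherwise (E1) would give $D(h)=0$. Let $B'\ne B$ be a maximal linked subset, and put $U=\sigma_h(B')$. The carriers of the other points of $B$ miss $U$, so $U\neq A$.

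Put $h_t=h+t\mathbf 1_U$. Let $I$ be the set of $t$ for which every $h$-tight circuit is $h_t$-tight. It is defined by the finitely many inequalities

$$\langle\lambda'-\lambda,h\rangle+t\big(\lambda'(U)-\lambda(U)\big)\ge0.\tag{6}$$

Here $\lambda$ is an $h$-tight circuit, $\lambda'$ is any circuit at the same $\beta$, and $\lambda(U)=\sum_{\alpha\in U}\lambda_\alpha$.

For tight $\lambda$, we have $\lambda(U)=1$ if $\beta\in B'$ and $\lambda(U)=0$ otherwise. So the left side of (6) vanishes identically when $\lambda'$ is also tight, and is positive at $t=0$ when it is not. Hence $I$ is a closed interval with $0$ in its interior. At each finite endpoint, an additional circuit becomes tight.

By (F3), each $\beta\in B'$ has a circuit with $\lambda'(U)<1$, so $I$ is bounded above. Each $\beta\notin B'$ has a circuit with $\lambda'(U)>0$, so $I$ is bounded below.

On $I$, every $\hat h_t(\beta)$ is affine in $t$, while $\hat h_t(\bar\beta)$ is concave. So $D(h_t)$ is convex on $I$, and it is therefore positive at an endpoint. This contradicts the choice of $h$.

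**Part 3.** Condition (E1) passes to subsets of $B$. Conversely, assume it for subsets of size at most $m+1$, and let $B'$ be $h$-linked. If all carriers of points of $B'$ are singletons, they coincide, and their union is a cell.

Otherwise choose $\beta_1\in B'$ whose carrier has dimension at least one. Put $U_j=\sigma_h(\{\beta_1,\dots,\beta_j\})$. As long as $U_j\ne\sigma_h(B')$, linkedness gives a point $\beta_{j+1}\in B'$ whose carrier meets $U_j$ but is not contained in it. For $j\le m+1$, the set $U_j$ is a cell by assumption.

If $\sigma\subseteq\sigma'$ are cells with the same affine hull, their affine functions agree on that hull, so $\sigma=\sigma'$. Hence $\dim U_j\ge j$ for $j\le m+1$. The process must therefore stop at some $j\le m$, and then $\sigma_h(B')=U_j$ is a cell.

For sharpness, let $A$ consist of the vertices of an $m$-simplex and its barycentre $o$. Let $B$ consist of the $m+1$ midpoints of the segments from $o$ to the vertices. We may choose coordinates so that all these points are even. The simplex $\{o\}$ contains $\bar\beta=o$ but not $B$, so (E1) fails by parts 1 and 2.

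Geometrically, the only subdivisions are the trivial one and the star subdivision at $o$. In either of them, any $m$ points of $B$ lie in the convex hull of one cell. So every proper subset of $B$ satisfies (E1).

**Part 4.** We first show membership in coNP. A failure of (E2) is witnessed by $B'$. It can be checked by linear programming and Gaussian elimination over $\mathbb F_2$. A failure of (E1) is witnessed by $(h,B')$, and can be checked by linear programming.

It remains to bound the size of $h$. The cells of $h$ are determined by the signs of the linear forms $h\mapsto h(\alpha)-\ell_S(\alpha)$. Here $\alpha\in A$, the set $S\subseteq A$ is an affine basis, and $\ell_S$ interpolates $h$ on $S$. These forms have rational coefficients of polynomial size. By Cramer's rule, every realizable sign pattern is realized by a rational $h$ of polynomial size.

For hardness we reduce from the NP-complete problem Subset Sum [GJ]. Take positive integers $a_1,\dots,a_k$ and an integer target $t$ with $0<t<\sum a_i$. In $\mathbb R^{k+1}$, put

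$$p_i=(e_i,0),\qquad q_i=(e_i,a_i),\qquad \beta(z)=\tfrac1k(1,\dots,1,z).$$

Let $A=\{p_i,q_i:1\le i\le k\}$ and $B=\{\beta(t-\frac12),\beta(t+\frac12)\}$. After scaling by $4k$, these are disjoint sets of even points, so (E2) holds. Both points of $B$ are strictly positive convex combinations of $A$, and $\bar\beta=\beta(t)$. By Theorem 2 and parts 1 and 2, exactness is equivalent to the simplex condition.

Let $S\subseteq A$ span a simplex containing $\beta(t)$. For each $i$, the set $S$ contains $p_i$ or $q_i$. It contains both for at most one $i$, because $p_i,q_i,p_j,q_j$ are coplanar. Hence $\{z:\beta(z)\in\operatorname{conv}S\}$ is an interval, possibly a single point, whose endpoints are subset sums.

If $t$ is not a subset sum, this interval has integer endpoints different from $t$, so it contains $t\pm\frac12$. If $t=\sum_{i\in J}a_i$, the simplex with vertices $q_i$ for $i\in J$ and $p_i$ for $i\notin J$ gives the interval $\{t\}$. So the signed support is exact if and only if $t$ is not a subset sum. ∎

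**Example (exact but separable).** In $\mathbb R^4$, let

$$A_1=\{e_1\pm e_2,\ -e_1\pm e_3\},\qquad A_2=\{\pm e_4\},\qquad A=A_1\cup A_2,\qquad B=\{e_1,\,0,\,-e_1\}.$$

Translating and doubling turns this into a signed support with even exponents.

For every $h$, the carriers of $e_1$ and $-e_1$ are the disjoint pairs $\{e_1\pm e_2\}$ and $\{-e_1\pm e_3\}$. There are exactly two circuits at $0$, so its carrier is $A_1$, $A_2$ or $A$. In each case, every linked union of carriers is itself a carrier. So (E1) holds, and the support is exact.

However, the segment $\operatorname{conv}A_2$ contains $\bar\beta=0$ and does not contain $B$. Thus nonseparability is not necessary for exactness, even when $B$ contains an interior point of $P$.
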